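\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dT}{d_{\mathcal{T}}}
\newcommand{\dinf}{d_{\overline{\mathcal{T}}}(X_\infty,Y_\infty)}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\hG}{\widehat{\Gamma}}

\title[Teichm\"uller rays without unique ergodicity]{The limiting distance of Teichm\"uller rays without unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distance between points moving along two Teichm\"uller rays with absolutely continuous vertical foliations, without assuming unique ergodicity. We obtain an exact formula for the upper limit of the distance when the transverse measures are proportional on each minimal domain, and in particular for any two rays with the same vertical foliation. The formula involves every ergodic measure of the foliation, including those of weight zero. It gives a criterion for such rays to be asymptotic and the converse of a theorem of Masur. We also show that the limit need not exist: in every Teichm\"uller space of complex dimension at least two, every compact interval in $[0,\infty)$ is the set of limit values for some pair of rays. This answers a problem of Hu, Lyu, Miyachi and Qi in the negative.
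\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type whose Teichm\"uller space $\T(S)$ has complex dimension $\xi\geq1$, and let $\dT$ be the Teichm\"uller metric. A holomorphic quadratic differential $q$ on $X\in\T(S)$ has vertical and horizontal measured foliations $V(q)$ and $H(q)$, and it determines a Teichm\"uller ray $X_t=\mathcal{R}_{q,X}(t)$. Given a second ray $Y_t=\mathcal{R}_{q',Y}(t)$, we are interested in the behavior of $\dT(X_t,Y_t)$ as $t\to\infty$.

The first results are due to Masur. He found bounded pairs of Jenkins--Strebel rays \cite{Mas75}, and he proved that rays with a common uniquely ergodic vertical foliation are asymptotic if there is no loop of saddle connections \cite{Mas80}. By the work of Ivanov \cite{Iva} and of Lenzhen and Masur \cite{LM}, two rays stay at bounded distance exactly when $V(q)$ and $V(q')$ are absolutely continuous. Amano \cite{Ama1,Ama2} computed the limit of the distance for Jenkins--Strebel rays. Hu, Lyu, Miyachi and Qi \cite{HLMQ} computed it when every minimal domain of $V(q)$ is uniquely ergodic, and they asked about the general case.

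\medskip
\noindent\textbf{Problem} (\cite{HLMQ})\textbf{.} \emph{Does $\dT(X_t,Y_t)$ converge whenever $V(q)$ and $V(q')$ are absolutely continuous, and can its limit be written explicitly?}
\medskip

A positive answer is stated in the preprint of Lyu and Qi \cite[Theorem 1.3]{LQ}. We show that the answer is negative. On the other hand, we show that the \emph{upper} limit has an explicit formula for all pairs in a class that contains those of \cite{HLMQ} and puts no restriction on $V(q)$.

We need some notation. Cutting $X$ along the vertical saddle connections leaves finitely many cylinders and minimal domains. For such a component $\Omega$, let $\E(\Omega)$ be the finite set of \emph{all} its ergodic transverse measures, one from each projective class. For a cylinder, $\E(\Omega)$ consists of the core curve. Put $\E=\bigcup_\Omega\E(\Omega)$. The vertical foliations are \emph{absolutely continuous} if
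$$
V(q)=\sum_{G\in\E_+}a_GG,\qquad V(q')=\sum_{G\in\E_+}b_GG,\qquad a_G,b_G>0,
$$
for one subset $\E_+\subset\E$. Write $\E_+(\Omega)=\E_+\cap\E(\Omega)$, and set
$$
\alpha(G)=\frac{b_G}{a_G}\quad(G\in\E_+),\qquad
\beta(G)=\frac{i(G,H(q'))}{i(G,H(q))}\quad(G\in\E).
$$
For $G\in\E_+$, the number $\alpha(G)/\beta(G)$ is the ratio of the moduli of $G$ used in \cite{HLMQ}. The foliations are \emph{modularly equivalent} if this ratio does not depend on $G\in\E_+$. We call them \emph{componentwise proportional} if $\alpha$ takes a single value $\alpha(\Omega)$ on each $\E_+(\Omega)$. This holds under the hypothesis of \cite{HLMQ}, and it holds whenever $V(q)=V(q')$. Finally, let $X_\infty$ and $Y_\infty$ be the limit surfaces of the rays (see \S\ref{sec:limit}), and define
\begin{align*}
L&=\max\left\{\frac12\max_{G\in\E_+}\left|\log\frac{\alpha(G)}{\beta(G)}\right|,\ \dinf\right\},\\
U&=\max\left\{\frac12\max_{\Omega}\ \max_{G\in\E_+(\Omega),\ G'\in\E(\Omega)}\left|\log\frac{\alpha(G)}{\beta(G')}\right|,\ \dinf\right\}.
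\end{align*}

Our main result is the following.

\begin{theorem}\label{main}
Let $\mathcal{R}_{q,X}(t)$ and $\mathcal{R}_{q',Y}(t)$ be any two Teichm\"uller rays with absolutely continuous vertical foliations.
\begin{itemize}
\item[(i)] We have
$$
L\leq\liminf_{t\to\infty}\dT(X_t,Y_t)\leq\limsup_{t\to\infty}\dT(X_t,Y_t)\leq U.
$$
\item[(ii)] If $V(q)$ and $V(q')$ are componentwise proportional, then
$$
\limsup_{t\to\infty}\dT(X_t,Y_t)=U.
$$
\end{itemize}
\end{theorem}

The first inequality in (i) is known \cite{Ama1,Wal,HLMQ}. If each $\E(\Omega)$ has one element, then $L=U$ and we recover the formula of \cite[Theorem 1.1]{HLMQ}. The main point of (ii) is that an ergodic measure of weight zero in both foliations contributes to the upper limit just as the others do. Such measures were already known to affect the limit set of a single ray in the Thurston boundary \cite{CMW,LLR}.

\begin{corollary}\label{criterion}
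Suppose that $V(q)$ and $V(q')$ are componentwise proportional. The two rays are asymptotic if and only if $X_\infty=Y_\infty$ and $\alpha(\Omega)/\beta(G)$ has the same value for all $\Omega$ and all $G\in\E(\Omega)$.
\end{corollary}

For rays with a common vertical foliation, we can now give the exact range of validity of the formula of \cite{HLMQ} and of Masur's theorem.

\begin{corollary}\label{optimal}
Let $F$ be a nonzero measured foliation on $S$.
\begin{itemize}
\item[(i)] The formula $\lim_{t\to\infty}\dT(X_t,Y_t)=L$ holds for all pairs of rays with vertical foliation $F$ if and only if $\E_+=\E$.
\item[(ii)] Suppose that $F$ has positive intersection number with every essential simple closed curve. Then all rays with vertical foliation $F$ are asymptotic to each other if and only if $F$ is uniquely ergodic.
\end{itemize}
\end{corollary}

The upper limit in Theorem \ref{main} cannot be replaced by a limit.

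\begin{theorem}\label{nolimit}
Suppose that $\xi\geq2$ and $0\leq a\leq b<\infty$. There are two Teichm\"uller rays in $\T(S)$ with the same vertical foliation such that
$$
\liminf_{t\to\infty}\dT(X_t,Y_t)=a,\qquad\limsup_{t\to\infty}\dT(X_t,Y_t)=b.
$$
On the five-punctured sphere they can be chosen with $L=a$ and $U=b$.
\end{theorem}

Thus both bounds in Theorem \ref{main}(i) are sharp. When $\xi=1$, minimal foliations are uniquely ergodic, so the Problem has a positive answer precisely in that dimension.

For pairs that are not componentwise proportional we obtain only the bounds in (i). The last theorem explains why: there the quantities $\alpha$, $\beta$ and $\dinf$ alone do not even decide whether the rays are asymptotic.

\begin{theorem}\label{noformula}
Let $\lambda>1$. On each of the five-punctured and the six-punctured sphere there is a pair of rays with a single minimal domain such that
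$$
\E=\E_+=\{G_0,G_1\},\quad\alpha(G_0)=\beta(G_0)=1,\quad\alpha(G_1)=\beta(G_1)=\lambda,\quad X_\infty=Y_\infty,
$$
and with the following behavior. For the first pair, $\dT(X_t,Y_t)\to0$, although $U>0$. For the second pair, $0=\liminf\dT(X_t,Y_t)<\limsup\dT(X_t,Y_t)$.
\end{theorem}

Theorems \ref{nolimit} and \ref{noformula} each give counterexamples to \cite[Theorem 1.3 and Corollary 1.4]{LQ}. In particular, modularly equivalent rays with equal limit surfaces need not be asymptotic, even if all ergodic measures have positive weight.

Section 2 collects background. Section 3 recalls the limit surfaces and proves a semicontinuity lemma. Section 4 contains the upper estimate. Section 5 contains the lower estimate and the proofs of Theorem \ref{main} and its corollaries. The examples are constructed in Section 6.

\section{Preliminaries}

\subsection{Teichm\"uller spaces}
Punctures are regarded as marked points when we speak of distances or compact sets, and they are removed when we speak of homotopy. We write $\Ext_X(\gamma)$ for the extremal length of an essential simple closed curve $\gamma$. Kerckhoff's formula \cite{Ker} is
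\begin{equation}\label{kerckhoff}
e^{2\dT(X,Y)}=\sup_\gamma\frac{\Ext_X(\gamma)}{\Ext_Y(\gamma)}.
\end{equation}
Let $\Phi:X\to Y$ be a quasiconformal map that respects the markings, with pointwise dilatation $K_\Phi$. The main inequality of Reich and Strebel (\cite{RS}, see also \cite{GL}) gives
\begin{equation}\label{RS}
e^{2\dT(X,Y)}\leq\int_XK_\Phi\,|\phi|,
\end{equation}
where $\phi$ is the unit norm differential of the Teichm\"uller map from $X$ to $Y$.

\subsection{Quadratic differentials and Teichm\"uller rays}\label{sec:flat}
Let $q\neq0$ be an integrable holomorphic quadratic differential on $X$, and let $\Sigma$ consist of its zeros and the punctures. Off $\Sigma$ there are flat charts $x+iy$, unique up to sign and translation. The surface $X_t$ is the same set as $X$, with charts $e^{2t}x+iy$. We do not normalize the area, since scaling $q$ or $q'$ by a positive constant changes neither the rays nor the ratios $\alpha(G)/\beta(G')$. Two rays are \emph{asymptotic} if $\dT(X_t,Y_{t+t_0})\to0$ for some $t_0\in\mathbb R$. Replacing $Y$ by $Y_{t_0}$ multiplies all the ratios $\alpha(G)/\beta(G')$ by $e^{2t_0}$.

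We use the following standard facts \cite{Str}. A straight loop that misses $\Sigma$ is a closed geodesic, and it is shortest in its homotopy class. It lies in a maximal open flat cylinder, both of whose boundary circles meet $\Sigma$. Only finitely many maximal cylinders have circumference below a given bound. Distinct maximal cylinders are not homotopic, so a disjoint family has at most $\xi$ members. If two of them meet, then a closed geodesic of each crosses the other. In the universal cover, two distinct straight lines missing $\Sigma$ cross at most once.

For a cylinder $C$ that is not vertical, let $w(C)$ and $h(C)$ be the integrals of $|dx|$ and $|dy|$ over its core. Let $l(C)$ be the length of a vertical segment crossing it. Then $\Area(C)=wl$, and the modulus of $C$ on $X_t$ is
\begin{equation}\label{modulus}
\frac{e^{2t}wl}{e^{4t}w^2+h^2}.
\end{equation}

We also need McMullen's compactness theorem for geometric limits.

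\begin{theorem}[{\cite[Appendix]{McM}}]\label{mcmullen}
Let $(R_n,p_n)$ be pointed hyperbolic Riemann surfaces of a fixed finite type, with nonzero integrable holomorphic quadratic differentials $q_n$. Along a subsequence, there are a pointed Riemann surface $Z^\circ$, hyperbolic of finite type or equal to $\mathbb C^*$, and pointed $\pi_1$-injective embeddings $j_n$ of an exhaustion of $Z^\circ$ into $R_n$, with dilatations tending to $1$. Moreover, for suitable $c_n>0$, the differentials $c_nj_n^*q_n$ converge smoothly on compact sets to a nonzero holomorphic quadratic differential.
\end{theorem}

\subsection{Measured foliations}\label{sec:fol}
Let $\Gamma_q$ be the union of $\Sigma$ and the vertical saddle connections. A \emph{separatrix} is an infinite vertical trajectory issuing from $\Sigma$. A \emph{critical line} is a one-sided limit of leaves that arrives along a separatrix, follows $\Gamma_q$, and leaves along a separatrix.

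The transverse measures of a minimal domain $\Omega$ have no atoms. They are the nonnegative combinations of the mutually singular measures in $\E(\Omega)$. For such a measure $\nu$, the number $i(\nu,H(q))$ is the total mass of $\nu\times|dy|$. A minimal orientable foliation in genus $g$ has at most $g$ ergodic measures \cite{Kat}. If $F$ has no saddle connections and $i(F,F')=0$, then $F'$ is a transverse measure on the foliation underlying $F$ \cite{Rees}.

Suppose that $V(q)$ and $V(q')$ are absolutely continuous. Then $V(q')$ is represented by the vertical foliation of $q$ with a transverse measure $u|dx|$. The function $u$ is constant on leaves, and on $\Omega$ it takes values in $\alpha(\E_+(\Omega))$. Equivalent measured foliations differ by isotopies and Whitehead moves \cite{FLP}. Hence there is a homeomorphism
$$
f_0:X\setminus\Gamma_q\to Y\setminus\Gamma_{q'}
$$
that matches leaves, separatrices and critical lines, and pulls $|dx'|$ back to $u|dx|$. It is \emph{compatible with the markings}: outside any prescribed neighborhood of the deleted graph, it agrees with a homeomorphism $X\to Y$ that respects the markings.

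\section{The limit surfaces}\label{sec:limit}

We recall a construction from \cite{Gup} and \cite[\S3]{HLMQ}. Start with the abstract metric graph formed by $\Gamma_q$ and the separatrices. Attach a half-plane along each critical line, and a half-infinite cylinder along each boundary circle of a vertical cylinder. The result $X_\infty$ is a finite union of Riemann surfaces of finite type. Its punctures are its ends and the punctures of $X$. It does not change when the initial point moves along the ray.

For large $t$, any given compact subset of $X_\infty$ embeds isometrically in $X_t$, by the map that is the identity on the graph and preserves horizontal distance from it. A regular neighborhood of $\Gamma_q$ is a compact core of $X_\infty$. In the absolutely continuous case, the Whitehead equivalence therefore determines an isotopy class of homeomorphisms $X_\infty\to Y_\infty$. The number $\dinf$ is the largest Teichm\"uller distance between corresponding components. We write $X_\infty=Y_\infty$ when it is zero.

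We shall meet other limits of $X_t$, taken along subsequences and at other scales. The following lemma applies to all of them.

\begin{lemma}\label{semi}
Let $\overline Z$ and $\overline Z'$ be two conformal structures on a closed surface, and let $Q$ be a finite subset. Let $N_n$ be the complement of a union of discs shrinking to $Q$. Let $X_n,Y_n\in\T(S)$, and let $j_n:N_n\to X_n$ and $j_n':N_n\to Y_n$ be piecewise smooth embeddings that avoid the punctures and are isotopic under the markings. Suppose that their dilatations with respect to $\overline Z$ and $\overline Z'$, respectively, tend to $1$.

Let $Q_0\subset Q$ correspond to the boundary circles of $j_n(N_n)$ that bound unpunctured discs in its complement, and assume that $Q_0$ does not depend on $n$. Let $Z$ and $Z'$ be obtained by puncturing $\overline Z$ and $\overline Z'$ at $Q\setminus Q_0$. Then
$$
\liminf_{n\to\infty}\dT(X_n,Y_n)\geq\dT(Z,Z').
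$$
\end{lemma}

\begin{proof}
We may assume that the Teichm\"uller space of $Z$ is not a point. Let $\gamma$ be an essential simple closed curve in $Z$ that avoids $Q$. By \eqref{kerckhoff} and symmetry, it is enough to prove that $\Ext_{X_n}(j_n\gamma)\to\Ext_Z(\gamma)$. Note that $j_n(N_n)$ together with its complementary unpunctured discs is an incompressible subsurface, homeomorphic to a core of $Z$.

Consider the concentric circles of the extremal annulus of $\gamma$ in $Z$. Those contained in $N_n$ form a family whose extremal length tends to $\Ext_Z(\gamma)$. Their images are homotopic to $j_n\gamma$. Hence $\limsup\Ext_{X_n}(j_n\gamma)\leq\Ext_Z(\gamma)$.

For the other inequality, fix a closed curve $\gamma'$ that avoids $Q$ and intersects $\gamma$ essentially in $Z$. Take a conformal metric on $Z$ of area $1/\Ext_Z(\gamma)$ in which all curves homotopic to $\gamma$ have length at least $1$. Around each point of $Q$ choose a small annulus of modulus $M$, separating that point from $\gamma'$, and give it the flat metric of width $1$ and area $1/M$. Push the maximum of these metrics forward by $j_n$, and extend it by zero. The result is within a factor $1+o(1)$ of a conformal metric.

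Every curve homotopic to $j_n\gamma$ meets $j_n\gamma'$. So it either crosses one of the annuli, or is the image of a curve homotopic to $\gamma$ in $Z$. In both cases its length is at least $1$. Thus
$$
\limsup_{n\to\infty}\frac1{\Ext_{X_n}(j_n\gamma)}\leq\frac1{\Ext_Z(\gamma)}+\frac{\#Q}{M},
$$
and we let $M\to\infty$.
\end{proof}

\section{Upper estimate of the Teichm\"uller distance}

Throughout this section $V(q)$ and $V(q')$ are absolutely continuous. We first build a map out of rectangles, following \cite{Mas80} and \cite[\S4]{HLMQ}.

\begin{lemma}\label{leafwise}
For every small $\varepsilon>0$, one can enlarge $\Gamma_q$ and $\Gamma_{q'}$ by compact initial segments of the separatrices to graphs $\hG$ and $\hG'$ with the following property. There is a locally Lipschitz homeomorphism $f:X\setminus\hG\to Y\setminus\hG'$, compatible with the markings and matching the same leaves as $f_0$, whose derivative in flat charts is
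$$
Df=\begin{pmatrix}u&0\\ \kappa&s\end{pmatrix}.
$$
Here $\kappa$ is bounded, $s$ is piecewise continuous, and on each component $\Omega$
$$
\min_{\E(\Omega)}\beta-\varepsilon\leq s\leq\max_{\E(\Omega)}\beta+\varepsilon .
$$
On the vertical cylinders, $f$ is affine and $\kappa=0$.
\end{lemma}

\begin{proof}
On a cylinder with core $G$, use an affine map with derivative $\operatorname{diag}(\alpha(G),\beta(G))$. It is compatible with the markings, since any twisting can be pushed close to the boundary.

Let $\Omega$ be minimal, and put $I=[\min_{\E(\Omega)}\beta,\max_{\E(\Omega)}\beta]$. If $\tau\subset\Omega$ is a short horizontal arc, we can make $f_0(\tau)$ horizontal by a small slide along the leaves. The first returns to $\tau$ and to its image then cut $\Omega$ and $f_0(\Omega)$ into corresponding rectangles $R_i$ and $R_i'$, of heights $\eta_i$ and $\eta_i'$.

Fix one such decomposition. Let $\sigma$ be a segment of a leaf or of a critical line, with endpoints in $\Omega$, and let $\sigma'$ be the corresponding segment in $Y$. If $\sigma$ passes $N_i$ times through $R_i$, then
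$$
|\sigma|=\sum N_i\eta_i+O(1),\qquad|\sigma'|=\sum N_i\eta_i'+O(1).
$$
As $|\sigma|\to\infty$, the counting measures of $\sigma\cap\tau$ divided by $|\sigma|$ subconverge. A limit has no atoms, by minimality, and so it is an invariant transverse measure $\nu$. Along the subsequence,
$$
\frac{|\sigma'|}{|\sigma|}\to\frac{\sum\nu(R_i)\eta_i'}{\sum\nu(R_i)\eta_i}=\frac{i(\nu,H(q'))}{i(\nu,H(q))}\in I .
$$
Hence there is $T$ such that $|\sigma'|/|\sigma|$ is within $\varepsilon/2$ of $I$ whenever $|\sigma|\geq T$.

Add to $\Gamma_q$ the initial segments of length $T$ of the separatrices in $\Omega$, and add their images to $\Gamma_{q'}$. Now choose a new arc $\tau$ around a point of a nonsingular leaf. Take it so short that it misses the initial segments of length $2T$ of the separatrices, and that its return times exceed $T$. The points of $\tau$ and the free ends of $\hG$ divide the vertical sides of the new rectangles into segments of length at least $T$. Map each of these affinely onto the corresponding segment in $Y$. If $\tau$ is short enough, the slide is so small that all the slopes are within $\varepsilon$ of $I$.

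For a rectangle $[0,b]\times[0,\eta]$, let $\psi_0$ and $\psi_1$ be the resulting maps of its vertical sides, and put
$$
f(x,y)=\left(\int_0^xu,\ \Bigl(1-\frac xb\Bigr)\psi_0(y)+\frac xb\,\psi_1(y)\right).
$$
These maps agree on $\tau$ and on all the vertical segments outside $\hG$. They define a homeomorphism with the required derivative, and it is isotopic to $f_0$ along the leaves.
\end{proof}

As a map from $X_t$ to $Y_t$, the same $f$ has derivative
\begin{equation}\label{Dft}
\begin{pmatrix}u&0\\ e^{-2t}\kappa&s\end{pmatrix}.
\end{equation}
It remains to extend it across $\hG$. We use a version for sequences of the gluing theorem of Jiang and Qi \cite{JQ}.

\begin{lemma}\label{glue}
Let $F$ and $g$ be $K$-quasiconformal embeddings of the unit disc $\mathbb D$ in $\mathbb C$ that fix $0$. Let $g_n$ be $K$-quasiconformal embeddings of $\{r_n<|z|<1\}$, where $r_n\to0$, that converge locally uniformly to $g$. Let $K'>K$. Then there are $r>0$ and, along a subsequence, convergent $K'$-quasiconformal embeddings of $\{r_n<|z|<1\}$ that equal $F$ for $|z|>1/2$ and equal $g_n$ for $|z|<r$. After decreasing $r$, one can change their isotopy classes by any fixed power of the Dehn twist in $\{r<|z|<1/2\}$.
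\end{lemma}

\begin{proof}
We use quasiconformal maps of the plane that fix $0$ and $1$. Let $\zeta$ have the Beltrami coefficient of $F$ on $\mathbb D$. For small $\delta$, let $\zeta_n$ have that of $F$ on $\{\delta<|z|<1\}$ and that of $g_n$ on $\{r_n<|z|<\delta\}$. Both are to be conformal elsewhere. As $\delta\to0$, we have $\zeta_n\to\zeta$ locally uniformly, and uniformly in $n$. So on $\zeta(\{1/4\leq|z|\leq1/3\})$ the conformal maps $F\circ\zeta_n^{-1}$ are $C^1$-close to $\Phi=F\circ\zeta^{-1}$. For small $\delta$, a cutoff function interpolates there between $F\circ\zeta_n^{-1}$ outside and $\Phi$ inside, with dilatation close to $1$.

Fix this $\delta$, and pass to a subsequence along which $\zeta_n$ converges. In a punctured neighborhood of $0$, the conformal maps $g_n\circ\zeta_n^{-1}$ converge to a conformal germ $\Psi$ fixing $0$. Moving inward, interpolate successively between
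$$
\Phi,\qquad\Phi'(0)z,\qquad\Psi'(0)z,\qquad\Psi,\qquad g_n\circ\zeta_n^{-1}.
$$
For the second step use $z\mapsto\Phi'(0)z\exp(c\chi(\log|z|))$, where $e^c=\Psi'(0)/\Phi'(0)$ and $\chi$ passes slowly from $0$ to $1$. For the other steps use cutoff functions on small fixed annuli. For large $n$, each step is an embedding with dilatation as close to $1$ as we wish. Precomposing with $\zeta_n$ gives the required maps. Adding $2\pi i$ to $c$ adds a Dehn twist.
\end{proof}

\begin{proposition}\label{upper}
We have $\limsup_{t\to\infty}\dT(X_t,Y_t)\leq U$.
\end{proposition}

\begin{proof}
Let $K'>K>e^{2U}$. By \eqref{Dft}, we can choose $f$ in Lemma \ref{leafwise} so that it is $K$-quasiconformal on $X_t\setminus\hG$ for large $t$. Let $F:X_\infty\to Y_\infty$ be a $K$-quasiconformal map in the class described in \S\ref{sec:limit}.

Through the isometric embeddings of \S\ref{sec:limit}, the map $f$ induces maps $f_t$ from larger and larger parts of $X_\infty\setminus\hG$ into $Y_\infty$. They match the half-planes and the half-cylinders, and they are uniformly bi-Lipschitz on each of these. In each end of $X_\infty$ choose a \emph{reference ray}: a separatrix, or a horizontal half-line in a half-cylinder. The restriction of $f_t$ to this ray does not depend on $t$. Consequently every sequence $t_n\to\infty$ has a subsequence along which $f_{t_n}$ converges to a $K$-quasiconformal map that matches the ends.

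Choose small coordinate discs at the ends, disjoint from $\hG$, and let $N_0$ be their complement. Consider homeomorphisms $X_t\to Y_t$ that equal $F$ on $N_0$ and equal $f$ outside some larger compact core $N_1$. The set $N_1\setminus N_0$ is a union of annuli. So the isotopy class of such a homeomorphism is determined by one integer for each end, the winding number of the image of the reference ray. That image has a fixed initial point and a fixed tail in $Y_\infty$. Hence these integers are defined independently of $t$ and $N_1$, and by continuity so is the isotopy class that they determine. Since $f$ is compatible with the markings and $F$ is in the corresponding class, some choice of the integers gives the class of the markings.

Apply Lemma \ref{glue} to $F$ and $f_{t_n}$ at each end. The resulting maps converge, so their winding numbers are eventually constant. By the last assertion of the lemma, we can arrange that they are the ones just chosen. We obtain $K'$-quasiconformal maps $X_{t_n}\to Y_{t_n}$ that respect the markings, along a subsequence of an arbitrary sequence $t_n\to\infty$. Now let $K'\to e^{2U}$.
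\end{proof}

\section{Lower estimate of the Teichm\"uller distance}

Walsh's asymptotic formula for extremal length \cite{Wal} does not detect ergodic measures of weight zero. The next proposition does.

\begin{proposition}\label{lower}
Let $V(q)$ and $V(q')$ be absolutely continuous. Let $\Omega$ be a minimal domain on which $u$ is a constant $\lambda$, and let $G\in\E(\Omega)$. Then
$$
\limsup_{t\to\infty}\dT(X_t,Y_t)\geq\frac12\left|\log\frac{\lambda}{\beta(G)}\right|.
$$
\end{proposition}

Write $\beta=\beta(G)$. Exchanging the rays inverts $\lambda/\beta$, so it suffices to prove
\begin{equation}\label{goal}
\limsup_{t\to\infty}e^{2\dT(X_t,Y_t)}\geq\lambda/\beta .
\end{equation}
We shall thicken a long leaf segment that is typical for $G$ to a set with short boundary. This set may have very small area. After rescaling, it yields either a long cylinder or a limit surface of finite area, and in both cases $f$ is close to $\operatorname{diag}(\lambda,\beta)$ there.

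Fix one map $f$ from Lemma \ref{leafwise}, and let $T_0$ exceed the total length of $\hG$. We often omit the index of a sequence.

\subsection{Typical segments}
Let $m$ be the probability measure on $\Omega$ proportional to $G\times|dy|$. Since $f$ stretches leaves by the factor $s$, we have $\int s\,dm=\beta$. Let $\sigma(p,T)$ be the vertical segment of length $T$ centered at $p$. By the ergodic theorem, applied on the orientation cover, the averages of a bounded function over $\sigma(p,T)$ converge in $L^1(m)$ to its integral.

A sequence of segments $\sigma_n$ on nonsingular leaves of $\Omega$, with $|\sigma_n|\to\infty$, is called \emph{typical} if
\begin{equation}\label{typical}
\sum_{J\in\mathcal J_n}\left|\int_J(s-\beta)\,|dy|\right|=o(|\sigma_n|)
\end{equation}
for all families $\mathcal J_n$ of disjoint subsegments of $\sigma_n$ whose minimal lengths tend to infinity.

\begin{lemma}\label{typ}
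There are sets $P_T\subset\Omega$ with $m(P_T)\geq2/3$ such that $\sigma(p_n,T_n)$ is typical whenever $T_n\to\infty$ and $p_n\in P_{T_n}$.
\end{lemma}

\begin{proof}
Let $D_k(p)$ be the absolute value of the average of $s-\beta$ over $\sigma(p,k)$. For $i\geq1$ choose $k_i$ with $\int D_{k_i}\,dm\leq8^{-i}$. Let $P_T$ consist of the points $p$ on nonsingular leaves such that, for every $i$, the average of $D_{k_i}$ over $\sigma(p,T)$ is at most $2^{-i}$. By the invariance of $m$ and Markov's inequality, its complement has measure at most $\sum4^{-i}=1/3$.

For every segment $J$ we have $|\int_J(s-\beta)|\leq\int_JD_k+O(k)$. So the sum in \eqref{typical} is at most $(2^{-i}+o(1))T_n$, for each $i$.
\end{proof}

\subsection{Long cylinders}
The modulus of a flat cylinder need not determine the extremal length of its core, because the adjacent expanding annuli (in the sense of Minsky \cite{Min}) may have larger modulus. In the next lemma, the frequent returns of a leaf rule this out.

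\begin{lemma}\label{cyl}
Let $\sigma_n$ be typical. Suppose that there are nonvertical maximal cylinders $C_n$ and a constant $c_0>0$ with
$$
l(C_n)\to\infty,\quad h(C_n)=o(l(C_n)),\quad l(C_n)=o(|\sigma_n|),\quad|\sigma_n\cap C_n|\geq c_0|\sigma_n|.
$$
Then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Since $wl\leq\Area(X)$, we have $w\to0$, and therefore $h\to\infty$. Define $t$ by $e^{2t}w=h\sqrt{h/l}$. Then $t\to\infty$. On $X_t$ the cylinder $C$ has circumference $c\sim h$, and by \eqref{modulus} it has modulus $M\sim\sqrt{l/h}\to\infty$. Let $\gamma$ be its core.

\emph{The extremal length on $Y_t$.} Remove from $C$ the points within vertical distance $T_0$ of its boundary. The remaining cylinder $C^-$ misses $\hG$, and so it lies in $\Omega$. Develop its universal cover to a strip in the charts of $q$. Up to a reflection, the deck translation is $(w,h)$, and $f$ has the form $(\lambda x,\psi(x,y))$ with
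$$
\psi(x+w,y+h)=\psi(x,y)+h',\qquad h'=O(h).
$$
The function $\psi-(h'/h)y$ is invariant under the deck translation. It oscillates by $O(h)$ along each closed geodesic. Since $\psi_x$ is bounded, it changes by $O(w)$ between the ends of a vertical segment of length $h$. Its total oscillation is thus $O(h+wl/h)=o(l)$.

It follows that the average of $s$ over every vertical crossing of $C^-$ is $h'/h+o(1)$. The complete crossings make up a definite proportion of $\sigma$, so \eqref{typical} gives $h'/h\to\beta$. It also follows that $f(C^-)$ contains a flat cylinder with parameters $\lambda w$, $h'$ and $(\beta-o(1))l$. By \eqref{modulus},
\begin{equation}\label{extY}
1/\Ext_{Y_t}(\gamma)\geq(\lambda/\beta-o(1))M.
\end{equation}

\emph{The extremal length on $X_t$.} The number of complete crossings of $C$ by $\sigma$ is comparable to $|\sigma|/l$, which tends to infinity. So some three consecutive crossings lie in a subsegment of length $O(l)$. Two of them cross $\gamma$ in the same direction. Close up the part of $\sigma$ between these two by an arc of $\gamma$. This gives a closed curve $\delta$ of length $O(l)$ on $X_t$.

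In the universal cover, a vertical segment meets each lift of $\gamma$ at most once. Hence a lift of $\delta$ passes through a bi-infinite sequence of distinct lifts of $\gamma$ without backtracking. Therefore every curve homotopic to $\gamma$ meets $\delta$.

Let $d(p)$ be the flat distance from $p$ to $\Sigma$ on $X_t$. Choose $R=O(l)$ with $R\geq c$ and $d\leq R$ on $\delta\cup\partial C$. Multiply the flat metric by
$$
\rho=\max\left\{\mathbf 1_C,\ \frac{3c}{c+d}\,\mathbf 1_{\{d\leq2R\}}\right\}.
$$
We claim that each curve $\gamma^*$ homotopic to $\gamma$ has $\rho$-length at least $c$. This is clear if $\gamma^*\subset C$. Otherwise $\gamma^*$ contains a point $p\notin C$ of $\delta\cup\partial C$. The flat length of $\gamma^*$ is at least $c$. It is also at least $d(p)$: a shorter loop could be straightened in the immersed disc of radius $d(p)$ to a closed geodesic through $p$, which would give $p\in C$. So $\gamma^*$ contains an arc of flat length $r=\max\{c,d(p)\}\leq R$ that starts at $p$. On this arc $d\leq2r$, and hence $\rho\geq c/r$. This proves the claim.

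Let $\Theta$ be the sum of the cone angles at $\Sigma$. Polar coordinates around $\Sigma$ show that the $\rho$-area is at most
$$
Mc^2+9c^2\Theta\int_0^{2R}\frac{r\,dr}{(c+r)^2}=c^2\bigl(M+O(\log(l/h))\bigr)=(1+o(1))Mc^2 .
$$
Thus $1/\Ext_{X_t}(\gamma)\leq(1+o(1))M$. Together with \eqref{extY} and \eqref{kerckhoff}, this gives \eqref{goal}.
\end{proof}

\subsection{Sets with short boundary}
The separation into tall and short rectangles below is in the spirit of Boshernitzan's criterion for unique ergodicity \cite{Bos}.

\begin{proof}[\textbf{Proof of Proposition \ref{lower}}]
\emph{Step 1: choice of the segments.} For an integer $k\geq1$, let $\mathcal C(T,k)$ be the set of nonvertical maximal cylinders with $2h(C)<T/k<l(C)$. Its members are disjoint. Indeed, suppose that $C$ and $C'$ meet, with $w'\leq w$. A closed geodesic of $C'$ crosses $C$, so $wl=\Area(C)\leq wh'+w'h$. This gives $l\leq h+h'<T/k$, a contradiction. Hence $\#\mathcal C(T,k)\leq\xi$.

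Put $\delta_k=(3\xi k2^k)^{-1}$. By Markov's inequality, all points $p$ outside a set of measure at most $\sum_k\xi k\delta_k=1/3$ have the following property for every $k$:
\begin{equation}\label{choice}
C\in\mathcal C(T,k),\quad|\sigma(p,T)\cap C|\geq T/k\quad\Longrightarrow\quad m(C)\geq\delta_k.
\end{equation}
Let $T=T_n\to\infty$, choose such a point $p$ in $P_T$, and put $\sigma=\sigma(p,T)$.

\emph{Step 2: thickening.} Follow the horizontal trajectories from both sides of $\sigma$ until they return to $\sigma$. Cut along those that first hit $\Sigma$ or an endpoint of $\sigma$. This gives a bounded number of rectangles with disjoint interiors, whose vertical sides tile the two sides of $\sigma$. Pass to a subsequence along which their heights divided by $T$ converge. Keep the rectangles for which the limit is positive, and trim from each a band of height $T_0$ at the top and at the bottom. The trimmed rectangles miss $\hG$ and lie in $\Omega$.

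Let $W$ be their union, and let $b=O(1/T)$ be their largest width. The horizontal part of $\partial W$ has length $O(b)$. The vertical part lies on the discarded rectangles and bands, so it has length $o(T)$. Rescale the charts of $X$ and of $Y$ by
$$
(x,y)\mapsto\left(\frac{\theta x}{b},\frac{y}{\theta T}\right),
$$
where $\theta=\theta_n\to0$ sufficiently slowly. This gives flat metrics on $X_t$ and $Y_t$ with $e^{2t}=\theta^2T/b\to\infty$. In the new metric:
\begin{itemize}
\item $\Area(W)\leq1$, and the widest rectangle $R^*$ has area bounded below;
\item all the rectangles of $W$ have width at most $\theta$;
\item the lengths of $\partial W$ and of $\hG$ tend to $0$.
\end{itemize}
Let $W^r$ be the set of points of $W$ that are centers of embedded flat discs of radius $r$ missing $\Sigma$, in the new metric. There are two cases.

\emph{Step 3: the case where $\Area(W^r)\to0$ for every $r>0$.} Choose $r=r_n\to0$ so slowly that $\Area(W^r)\to0$, $r\geq\theta$ and $r\theta T\to\infty$. The $\sqrt r$-neighborhood of $\Sigma$ has area $O(r)$. A point of $W\setminus W^r$ outside this neighborhood is within $r$ of a straight loop of length less than $2r$. So it lies in a maximal cylinder of circumference less than $2r$, at distance at least $\sqrt r-2r$ from the boundary. Such cylinders are too tall to cross each other, so there are at most $\xi$ of them.

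For one of them, say $C$, these points fill a definite proportion of $R^*$. They stay in $C$ when we slide them horizontally to a vertical side of $R^*$. In the original metric we therefore have, for some $c_0>0$,
$$
|\sigma\cap C|\geq c_0T,\qquad h(C)\leq2r\theta T,\qquad l(C)\geq\sqrt r\,\theta T .
$$
Here $C$ is not vertical, since it meets $\Omega$. If $l(C)=o(T)$ along a subsequence, Lemma \ref{cyl} applies.

Otherwise the hypothesis of \eqref{choice} holds for some fixed $k$ and all large $n$, so $m(C_n)\geq\delta_k$. By the ergodic theorem there are $T_n'\geq n\,l(C_n)$ and $p_n'\in P_{T_n'}$ with $|\sigma(p_n',T_n')\cap C_n|\geq\delta_kT_n'/2$. Lemma \ref{cyl} applies to these longer segments.

\emph{Step 4: the remaining case.} Along a subsequence, $\Area(W^r)$ is bounded below for a fixed $r>0$. For an embedded flat disc $B$, the relative isoperimetric inequality gives
\begin{equation}\label{iso}
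\min\{\Area(B\cap W),\Area(B\setminus W)\}\leq\mathrm{const}\cdot\operatorname{radius}(B)\cdot|B\cap\partial W|.
\end{equation}
Cover $W^r$ with bounded multiplicity by discs of radius $r/4$ centered in $W^r$. Since $|\partial W|\to0$, summing \eqref{iso} shows that at least half of one of these discs lies in $W$. Let $p_n$ be its center.

Apply Theorem \ref{mcmullen} to $(X_t\setminus\Sigma,p_n)$ and the rescaled differentials. We get $Z^\circ$, $j_n$, $c_n$ and a limit differential $\phi$, which has no zeros on $Z^\circ$ by Hurwitz's theorem. If $c_n\to\infty$, there would be arbitrarily short essential loops at $p_n$, which is impossible. If $c_n\to0$, there would be embedded discs of any fixed radius about $p_n$. By \eqref{iso} they would lie in $W$ up to area $o(1)$, contrary to $\Area(W)\leq1$. So we may take $c_n=1$.

Apply \eqref{iso} along chains of overlapping discs starting at $p_n$. This shows that
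\begin{equation}\label{fills}
\Area(j_n(N)\setminus W)\to0\quad\text{for every compact }N\subset Z^\circ.
\end{equation}
Hence $\int|\phi|\leq1$. Write $Z^\circ=\overline Z\setminus Q$ with $\overline Z$ closed. Then $\phi$ has at most simple poles at $Q$. For large $n$ the set $j_n(N)$ misses $\hG$, because it stays at a definite distance from $\Sigma$.

We claim that $s\circ j_n\to\beta$ weakly on $Z^\circ$. Cut the rectangles of $W$ horizontally into pieces $P$ whose original heights are comparable to $\sqrt{\theta T}$. These heights tend to infinity, while the new diameters tend to $0$. Since $\kappa$ is bounded, in the original metric the integral of $s$ over a vertical crossing of $P$ differs by $O(b)$ from its integral over a side of $P$, which is a subsegment of $\sigma$. By \eqref{typical},
$$
\sum_P\left|\iint_P(s-\beta)\,dx\,dy\right|=o(bT).
$$
The rescaling divides areas by $bT$. Together with \eqref{fills}, this proves the claim.

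Let $(\overline Z',\phi')$ be obtained by applying $\operatorname{diag}(\lambda,\beta)$ to the charts of $\phi$. By \eqref{Dft} and the claim, on each small flat disc the map $f\circ j_n$ is uniformly within $o(1)$ of an isometry from the metric of $\phi'$ into $Y_t$. Patch these local isometries with a fixed partition of unity, using the affine structure of $Y_t$. On each compact set this gives maps $j_n'$ that are $C^1$-close to local isometries and $C^0$-close to $f\circ j_n$. The latter maps are uniformly locally bi-Lipschitz embeddings. So for large $n$, the map $j_n'$ is an embedding isotopic to $f\circ j_n$.

We can now apply Lemma \ref{semi}, along a subsequence and with a slowly growing exhaustion. At a point of $Q_0$, the order of $\phi$ equals the total order of $q$ in the corresponding unpunctured disc, by the index formula. So $\phi$ has no pole there. Hence $\phi$ is an integrable holomorphic differential on $Z$, and the affine map $Z\to Z'$ is a Teichm\"uller map. Thus $\dT(Z,Z')=\frac12|\log(\lambda/\beta)|$, and \eqref{goal} follows.
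\end{proof}

\subsection{The main theorem and its corollaries}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For every absolutely continuous pair and every $G\in\E_+$, the lower limit is at least $\frac12|\log(\alpha(G)/\beta(G))|$. This is Amano's consequence \cite{Ama1} of Walsh's formula; see also \cite[Lemma 5.4]{HLMQ}. The lower limit is at least $\dinf$ by \cite[Lemma 5.5]{HLMQ}, or by Lemma \ref{semi} applied to each component of $X_\infty$. With Proposition \ref{upper}, this proves (i).

In the situation of (ii), the terms of $U$ that come from cylinders and from the limit surfaces already occur in $L$. The other terms are bounded by the upper limit, by Proposition \ref{lower}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{criterion}}]
By Theorem \ref{main}(ii), $\dT(X_t,Y_{t+t_0})\to0$ if and only if $X_\infty=Y_\infty$ and $e^{2t_0}\alpha(\Omega)=\beta(G)$ for all $\Omega$ and all $G\in\E(\Omega)$.
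\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{optimal}}]
If $V(q)=V(q')=F$ and $\E_+=\E$, then $L=U$. This gives sufficiency in (i). Under the assumption of (ii) there is a single minimal domain, and the components of the limit surface have trivial Teichm\"uller spaces. So sufficiency in (ii), which is Masur's theorem, follows from Corollary \ref{criterion}.

For necessity, let $V(q)=F$, let $\Omega$ be a minimal domain, and let $G_*\in\E(\Omega)$. We construct $q'$ with $V(q')=F$, $X_\infty=Y_\infty$, $\beta(G_*)\neq1$, and $\beta(G)=1$ for all other $G\in\E$. This is enough. If $G_*\notin\E_+$, then $L=0<U$. If $\E$ has a second element, then the rays are not asymptotic, by Corollary \ref{criterion}.

Let $\gamma$ be an immersed closed curve in $\Omega$ transverse to the leaves. Thicken it along the leaves to an immersed annulus. On the annulus take a smooth function that is $0$ near one boundary circle and $1$ near the other, and is monotone on the vertical fibers. Push its differential forward to a closed form $\eta_\gamma$, with the sign chosen in each chart to agree with that of $dy$. For finitely many curves $\gamma_k$ and small real $\varepsilon_k$, the forms $dx$ and $dy+\sum\varepsilon_k\eta_{\gamma_k}$ define a new flat structure $q'$. It has vertical foliation $F$, and it agrees with $q$ outside a compact subset of $\Omega$. So $X_\infty=Y_\infty$, and
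$$
i(G,H(q'))=i(G,H(q))+\sum\varepsilon_kG(\gamma_k).
$$

It remains to show that the vectors $(G(\gamma))_{G\in\E(\Omega)}$ span $\mathbb R^{\E(\Omega)}$. Suppose that a linear combination $\nu$ of the ergodic measures vanishes on all closed transversals. Take a horizontal arc $\tau\subset\Omega$ and a nonsingular leaf through $x\in\tau$. The points $x'$ where this leaf crosses $\tau$ in the same direction as at $x$ are dense in $\tau$, by minimality in the orientation cover. The leaf segment from $x$ to $x'$, followed by the arc $[x',x]\subset\tau$, can be tilted to a closed transversal of the same transverse measure. Hence $\nu([x,x'])=0$ for a dense set of $x'$, and so $\nu=0$. The ergodic measures are linearly independent, so the combination is trivial.
\end{proof}

\section{Pairs of rays without a limiting distance}

We use flat spheres with five simple poles and one simple zero. Their vertical foliations arise from rapid twisting about a sequence of curves, as in the examples of Leininger, Lenzhen and Rafi \cite{LLR}, which build on a construction of Gabai. We give an explicit flat model, because we need exact distances.

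\subsection{Folded pentagons}
Fix positive integers $r_n$, and consider the recurrence
\begin{equation}\label{rec}
v_{n+2}+v_{n-2}=r_nv_n+v_{n+1}+v_{n-1}.
\end{equation}
Let $v_n=(w_n,h_n)\in\mathbb R^2$ be a solution such that, for large $n$, the $w_n$ are positive and strictly decreasing and the $h_n$ are positive and strictly increasing. Only large $n$ will be used. Put $e_n^\pm=v_{n\pm2}-v_{n\pm1}$, so that $e_n^-+e_n^+=r_nv_n$. The determinants
$$
A_n=e_n^-\wedge v_n=v_n\wedge e_n^+,\qquad B_n=v_n\wedge v_{n+1}
$$
are positive.

Let $\Delta_n$ be the triangle with vertices $0,v_n,v_{n+1}$. Attach to its side $[0,v_n]$ the triangle $E_n$ with apex $e_n^-$. Attach to its side $[0,v_{n+1}]$ the triangle $E_{n+1}$ with apex $-e_{n+1}^-$. Fold each side of the resulting pentagon at its midpoint. We obtain a flat sphere $q(w,h)$. The five midpoints are simple poles, and we puncture them. The vertices are identified to one simple zero.

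We call $E_n$ and $E_{n+1}$ the \emph{ears}. After folding, $E_n$ is a flat cylinder of area $A_n/2$ whose far boundary is folded onto a segment joining two poles. Its core $\gamma_n$ has holonomy $v_n$. Moving the apex by an integer multiple of $v_n$ gives the same cylinder.

The surface does not depend on $n$. To see this, move the apex of $E_n$ to $e_n^--r_nv_n=-e_n^+$. Then replace the diagonal $[0,v_n]$ by $[-e_n^+,v_{n+1}]$, whose holonomy is $v_{n+2}$. This is possible because $B_{n+1}$ and $A_{n+2}$ are positive. The rotation $z\mapsto v_{n+1}-z$ now gives the pentagon for $n+1$, up to a move of the apex of $E_{n+1}$.

These operations depend only on $r_n$. So for two solutions, the map $\Phi_n$ that is linear on $\Delta_n$, $E_n$ and $E_{n+1}$ has an isotopy class independent of $n$, relative to the poles and the zero. We use this class to compare markings. The vertical foliation then depends only on $w$, and we denote it by $F_w$. The horizontal foliation depends only on $h$.

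\subsection{The ergodic measures}
Start with any $0<h_0<h_1<h_2<h_3$. Given numbers $\epsilon_n^*\to0$, define $r_n=\lceil h_{n+1}/(\epsilon_{n+1}^*h_n)\rceil$ and $h_{n+2}$ inductively by \eqref{rec}. Then $h$ is increasing, and $\epsilon_n:=h_n/h_{n+1}\sim\epsilon_n^*$. We shall use two choices:
$$
\text{(I)}\quad\epsilon_n\sim\exp(-2^{n/2}),\qquad\qquad\text{(II)}\quad\epsilon_n\sim2^{-n}.
$$
In both cases $\sum_{k\geq n}\epsilon_k=O(\epsilon_n)$, and
\begin{equation}\label{areas}
A_n\sim w_nh_{n+2},\qquad B_n\sim w_nh_{n+1}.
\end{equation}
For $j=0,1$, let $\delta^j_n$ be $1$ if $n\equiv j\pmod2$ and $0$ otherwise.

\begin{lemma}\label{solutions}
\begin{itemize}
\item[(i)] For all $\beta_0,\beta_1>0$ there is a solution $h'$ of \eqref{rec} such that $h_n'/h_n\to\beta_j$ along $n\equiv j\pmod 2$.
\item[(ii)] There are positive, strictly decreasing solutions $w^0,w^1$ with
$$
w^j_nh_{n+2}=\delta^j_n+O(\epsilon_{n+2}).
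$$
\item[(iii)] The foliations $G_j=F_{w^j}$ are the two ergodic measures of one minimal foliation without saddle connections. For $a_0,a_1\geq0$ not both zero, $F_{a_0w^0+a_1w^1}=a_0G_0+a_1G_1$. For the horizontal foliations given by $h$ and $h'$, we have $\beta(G_j)=\beta_j$. All of this remains true if the zero is punctured.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For any real solution $h'$, the ratios $\rho_n=h_n'/h_n$ satisfy
$$
\rho_{n+2}-\rho_n=O\Bigl(\epsilon_{n+1}\max_{n-2\leq k\leq n+1}|\rho_k|\Bigr).
$$
So they are bounded and converge along each parity class. Prescribing $\rho_k=\delta_k^j$ at four consecutive large indices gives pairs of limits close to $(1,0)$ and to $(0,1)$. By linearity, every pair of limits occurs.

(ii) For any real solution $w$, the numbers $\omega_n=w_nh_{n+2}$ satisfy
$$
\omega_{n-2}-\omega_n=O\Bigl(\epsilon_n\max_{n-1\leq k\leq n+2}|\omega_k|\Bigr).
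$$
Prescribe $\omega_k=\delta^j_k$ for $N\leq k\leq N+3$ and solve backward. The resulting solutions $w^{j,N}$ satisfy the estimate in (ii) for $n\leq N$, uniformly in $N$. Let $w^0,w^1$ be their limits along a common subsequence.

For $a_0,a_1>0$ and large $N$, the solution $a_0w^{0,N}+a_1w^{1,N}$ is positive and decreasing on $[N,N+3]$. This propagates backward, since
$$
w_{n-2}-w_{n-1}=r_nw_n+(w_{n+1}-w_{n+2}).
$$
Let $N\to\infty$, and then let one coefficient tend to $0$. We find that $w^j$ is nonnegative and nonincreasing. It is not eventually zero, so it is positive. By the same identity it is strictly decreasing.

(iii) Let $w=a_0w^0+a_1w^1$. A vertical crossing of $E_n$ has length $A_n/(2w_n)\to\infty$. So a vertical saddle connection would lie in $\Delta_n$ for large $n$. Unfolding $\Delta_n$ to a parallelogram shows that it would be parallel to $v_n$, $v_{n+1}$ or $v_n\pm v_{n+1}$. None of these is vertical. Hence $F_w$ has no saddle connections, and it is minimal.

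Since $i(F_w,\gamma_n)=w_n\to0$, any projective limit of the $\gamma_n$ has zero intersection number with all these $F_w$. By \S\ref{sec:fol}, they are transverse measures on one foliation. Its orientation cover has genus two, so its cone of transverse measures has dimension at most two. The linear map $\nu\mapsto(i(\nu,\gamma_n))_n$ sends $F_w$ to $w$, and $w^0,w^1$ are independent. So every transverse measure is a real combination of $G_0$ and $G_1$, and $F_w=a_0G_0+a_1G_1$. By (ii), the inequalities $i(\nu,\gamma_n)\geq0$ force the coefficients of any transverse measure to be nonnegative. Thus $G_0$ and $G_1$ span the extreme rays of the cone.

Finally, the intersection number of $G_j$ with the horizontal foliation given by $h'$ is the area $\frac12(A_n+A_{n+1}+B_n)$ of $q(w^j,h')$. Letting $n\to\infty$, we see that it equals $\beta_j/2$. For $h$ it equals $1/2$.
\end{proof}

Since there are no vertical saddle connections, the limit surfaces consist of planes with at most one marked point. So $X_\infty=Y_\infty$ for all the pairs below.

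\subsection{Estimates of the distance}
Compare $q(w,h)$ with $q(w',h')$, where $w_n'\asymp w_n$ and $h_n'\asymp h_n$. On each triangle, let $(D_{ij})$ be the matrix of $\Phi_n$ at time $0$. At time $t$, the entry $D_{12}$ is multiplied by $e^{2t}$, and $D_{21}$ by $e^{-2t}$. The determinant is a ratio of areas, so by \eqref{areas} it is comparable to $1$. Cramer's rule gives, on an ear $E_k$,
\begin{equation}\label{ear}
D_{11}\sim\frac{w_k'}{w_k},\quad D_{22}\sim\frac{h_{k+2}'}{h_{k+2}},\quad D_{12}=O\Bigl(\frac{w_{k+1}}{h_{k+2}}\Bigr),\quad D_{21}=O\Bigl(\frac{h_{k-1}h_k}{A_k}\Bigr).
\end{equation}
Here we used the basis $(v_k,e_k^+)$ for the first three entries and the basis $(e_k^-,v_k)$ for the last. On $\Delta_n$, the basis $(v_n,v_{n+1})$ gives
\begin{equation}\label{mid}
D_{11}\sim\frac{w_n'}{w_n},\quad D_{22}\sim\frac{h_{n+1}'}{h_{n+1}},\quad D_{12}=O\Bigl(\frac{w_{n+1}}{h_{n+1}}\Bigr),\quad D_{21}=O\Bigl(\frac{h_n}{w_n}\Bigr).
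\end{equation}
If $w=w'$, then $D_{12}=0$ everywhere. The next lemma identifies regions that can be ignored in \eqref{RS}.

\begin{lemma}\label{mass}
Consider a sequence of folded pentagons. Suppose that the middle triangle $\Delta$ is spanned by $v$ and $v'$, where $|v|\geq|v'|$, and let $E$ and $E'$ be the ears on these sides. Assume that the angle between $v$ and $v'$ stays away from $0$ and $\pi$, and that the moduli of the ears are bounded below. Assume also that $|v|/|v'|\to\infty$, or that both moduli tend to infinity.

Let $\phi$ be unit norm holomorphic quadratic differentials on these five-punctured spheres. Then $\int_\Delta|\phi|\to0$. If the modulus of $E'$ is bounded, then also $\int_{E'}|\phi|\to0$. If both $|v|/|v'|$ and the modulus of $E'$ tend to infinity, the first conclusion remains true when the zero is punctured.
\end{lemma}

\begin{proof}
Scale so that $|v'|=1$, and take a subsequential limit of the flat surfaces based at the zero. If $|v|$ stays bounded, the limit is a triangle with one folded side and two half-infinite cylinders attached. It has one pole and two ends.

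If $|v|\to\infty$, then $\Delta$ converges to a half-strip and $E$ converges to a half-plane. The two long sides of the half-strip are glued to the two halves of the boundary of the half-plane. Along the short side there is an ear or a half-infinite cylinder. So the limit has one end and two poles, or two ends and no poles.

All these ends have at most quadratic area growth, so they are conformally punctures. In every case the limit is a sphere with at most three punctures. In the last case this is still true when the zero is punctured. Such a sphere carries no nonzero integrable holomorphic quadratic differential. By normality, and since the poles of $\phi$ are at most simple, the mass of $|\phi|$ in any fixed ball about the zero tends to $0$. This proves the assertion on $E'$, and also the assertion on $\Delta$ when $|v|$ is bounded.

Suppose that $|v|\to\infty$, and fix a large $R$. Unfold $\Delta$ to a parallelogram, and attach an unrolled copy of $E$ to each of its long sides. On this planar region, $\phi$ pulls back to $\varphi\,dz^2$, where $\varphi$ is holomorphic and $\int|\varphi|\leq2$. The height of $E$ tends to infinity. So, for a fixed $c>0$, each point of the parallelogram at distance at least $R$ from the short sides is eventually the center of a disc of radius $cR$ in the region. The parallelogram has width at most $1$. By the mean value inequality and Fubini's theorem, these points carry mass $O(1/R)$. The other points are within $R+1$ of the zero. Hence $\limsup\int_\Delta|\phi|=O(1/R)$, and we let $R\to\infty$.
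\end{proof}

From now on we use the charts $(e^tx,e^{-t}y)$ on $X_t$, which preserve area. We write $v_n(t)=(e^tw_n,e^{-t}h_n)$. The modulus of $E_n$ on $X_t$ is $A_n/(2|v_n(t)|^2)$.

\begin{proof}[\textbf{Proof of Theorem \ref{nolimit}}]
Make the choice (I). Let $q=q(w^0,h)$ and $q'=q(w^0,h')$, where $\beta_0=1$ and $\beta_1=e^{-2(b-a)}$. Both vertical foliations are equal to $G_0$.

Let $n$ be even, and let $e^t=h_{n+2}$. By Lemma \ref{solutions}(ii) and the inequality $w_{n+1}>w_{n+2}$, we have
$$
A_n\to1,\qquad A_{n+1}\sim w_{n+1}h_{n+3}\asymp\epsilon_{n+3}\sim\epsilon_{n+1}^2 .
$$
Moreover $v_n(t)\to(1,0)$ and $v_{n+1}(t)/\epsilon_{n+1}\to(0,1)$. So both ears have modulus comparable to $1$, and Lemma \ref{mass} applies with $E'=E_{n+1}$.

By \eqref{ear} and \eqref{mid}, $e^{-2t}D_{21}\to0$ on all three triangles; on $E_{n+1}$ it is $O(\epsilon_n\epsilon_{n+1}^2/A_{n+1})=O(\epsilon_n)$. Thus the dilatation of $\Phi_n:X_t\to Y_t$ is bounded, and on $E_n$ it tends to $1$. By \eqref{RS} and Lemma \ref{mass}, $\dT(X_t,Y_t)\to0$ along these times.

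Now consider the pair $X_t$, $Y_{t+a}$. Its vertical foliations are equal after scaling the second differential, and it has $L=a$ and $U=b$. By the triangle inequality, the lower limit of the distance is at most $a$. By Theorem \ref{main}, the lower limit is $a$ and the upper limit is $b$.

If $\xi\geq2$, branched coverings induce an isometric embedding of the Teichm\"uller space of the five-punctured sphere in $\T(S)$ \cite[Lemma 7.1]{GM}. Pulling back the two differentials gives the required rays in $\T(S)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{noformula}}]
Make the choice (II). Let $q=q(w^0+w^1,h)$ and $q'=q(w^0+\lambda w^1,h')$, where $\beta_0=1$ and $\beta_1=\lambda$. The first pair consists of the rays of $q$ and $q'$. The second pair consists of the same flat surfaces with the zero punctured. By Lemma \ref{solutions}, both pairs have the stated invariants. Note that $w_n\sim1/h_{n+2}$, $A_n\to1$ and $B_n\to0$.

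Suppose that $h_{n+1}\leq e^t\leq h_{n+2}$. For $k=n,n+1$, the estimates \eqref{ear} give
$$
D_{11}\sim D_{22},\qquad e^{2t}D_{12}=O(\epsilon_{k+2}),\qquad e^{-2t}D_{21}=O(\epsilon_{k-1})
$$
on $E_k$. So the dilatation of $\Phi_n$ tends to $1$ on both ears. On $\Delta_n$, by \eqref{mid}, the off-diagonal entries are $O(\epsilon_{n+2}/\epsilon_{n+1})$ and $O(\epsilon_n/\epsilon_{n+1})$. So the dilatation is bounded there.

The slope of $v_n(t)$ is bounded above, that of $v_{n+1}(t)$ is bounded below, and the second slope divided by the first tends to infinity. Hence the angle between these vectors is bounded below, and it is at most $\pi/2$. Both vectors are bounded, so the moduli of the ears are bounded below. Also $|v_n(t)|\,|v_{n+1}(t)|\asymp B_n\to0$. Thus every sequence of times tending to infinity has a subsequence along which either the ratio of the two lengths degenerates or both lengths tend to $0$. Lemma \ref{mass} applies in both cases. By \eqref{RS}, $\dT(X_t,Y_t)\to0$ for the first pair.

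Now puncture the zero. At the times $e^t=h_{n+2}$ we have $v_n(t)\to(1,0)$ and $v_{n+1}(t)\to0$. The last assertion of Lemma \ref{mass} shows that the distance still tends to $0$ along these times.

Consider instead the times $e^{2t}=h_{n+1}h_{n+2}$ with $n$ even, and scale the metrics by $\epsilon_{n+1}^{-1/2}$. The vectors spanning $\Delta_n$ converge to $(1,0)$ and $(0,\rho)$, where $\rho=1$ on $X_t$ and $\rho=\lambda$ on $Y_t$. Both ears converge to half-infinite cylinders. The limit $Z_\rho$ is a sphere with four labeled punctures. Put the end of $E_n$ at $\infty$, the end of $E_{n+1}$ at $0$, and the simple pole at $1$. The limit differential is then
$$
c\,\frac{z-z_0}{z^2(z-1)}\,dz^2,
$$
where $z_0$ is the punctured zero. The leading coefficient at a double pole is $-1/(4\pi^2)$ times the square of the complex holonomy of the cylinder. Comparing the coefficients at $0$ and $\infty$ gives $z_0=(i\rho)^2=-\rho^2$.

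So $Z_1$ and $Z_\lambda$ have different cross-ratios. Lemma \ref{semi}, with $Q_0=\emptyset$, gives
$$
\limsup_{t\to\infty}\dT(X_t,Y_t)\geq\dT(Z_1,Z_\lambda)>0
$$
for the second pair.
\end{proof}

\end{document}
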